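\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{strategy}[theorem]{Strategy}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\Builder}{\textsf{Builder}\xspace}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\eps}{\varepsilon}

\title{Sharp construction times for spanning graphs of every density\\ in the semi-random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the semi-random graph process, a player is shown a random one of $n$ vertices and adds an edge of his choice at that vertex. Ben-Eliezer, Gishboliner, Hefetz and Krivelevich proved that any spanning graph $H$ of maximum degree $\Delta$ can be built with high probability in $(3\Delta/2+o(\Delta))n$ rounds. Anastos, Collares, Erde, Kang, Schmid and Sorkin lowered this to $(\Delta/2+o(\Delta))n$, which is optimal for regular graphs.

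We find the asymptotically optimal bound for every combination of maximum degree and density. If $H$ has an orientation with out-degrees at most $d\le\lceil\Delta/2\rceil$, then $(t+O(t^{4/5}))n$ rounds suffice, where $t\ge d$ solves $t-d-d\log(t/d)=\log\Delta$. This is tight throughout the range, even offline, and it settles asymptotically a problem of Ben-Eliezer et al.\ on degenerate graphs.

We also remove the degree assumption. If $H$ has domination number $\gamma$, then $((1+\eps)\log(n/\gamma)+O_\eps(d))n$ rounds suffice. It follows that every graph with $d=o(\log(n/\gamma))$ takes $(1+o(1))n\log(n/\gamma)$ rounds, both online and offline. For denser graphs we show that the online and offline times can differ by a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{semi-random graph process}, suggested by Michaeli and first studied in \cite{BHKPSS}, is a game for one player, \Builder. His graph has vertex set $[n]$ and initially has no edges. In every round he is offered an independent uniformly random vertex, and he must join it at once to a vertex of his choice. We study the following question.
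\begin{center}
\emph{Given an $n$-vertex graph $H$, how soon can \Builder have a copy of $H$ with high probability?}
\end{center}
Here and below, ``with high probability'' (w.h.p.) refers to $n\to\infty$, and all parameters of $H$ may depend on $n$.

Answering a question of Alon, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich \cite{BGHK} showed that $(3\Delta/2+o(\Delta))n$ rounds suffice when $H$ has maximum degree $\Delta$. Anastos, Collares, Erde, Kang, Schmid and Sorkin \cite{ACEKSS} improved this to $(\Delta/2+o(\Delta))n$, which matches the number of edges of a $\Delta$-regular graph. For graphs that are far from regular these bounds can be much too large. For example, the worst case for forests is $\Theta(n\log\Delta)$ \cite{BGHK}. This led the authors of \cite{BGHK} to ask for the number of rounds needed for $d$-degenerate graphs of maximum degree $\Delta$.

\paragraph{Main result: the optimal bound for every density and maximum degree}
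Call a graph \emph{$d$-orientable} if it has an orientation with all out-degrees at most $d$. By a theorem of Hakimi \cite{Hakimi}, this holds exactly when $e(F)\le d\cdot v(F)$ for all subgraphs $F$. Graphs of maximum degree $\Delta$ are $\lceil\Delta/2\rceil$-orientable, and $d$-degenerate graphs are $d$-orientable. For $d\ge1$ and $\Delta\ge2$, let $t(d,\Delta)$ be the unique solution $t>d$ of
\begin{equation}\label{eq:t}
t-d-d\log(t/d)=\log\Delta .
\end{equation}
Roughly speaking, after $t(d,\Delta)n$ rounds a $1/\Delta$ fraction of the vertices have been offered fewer than $d$ times. One checks easily that $0\le t(d,\Delta)-d-\log\Delta\le\sqrt{2d\log\Delta}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $H$ be a $d$-orientable $n$-vertex graph of maximum degree at most $\Delta$, and let $t=t(d,\Delta)$. Then \Builder has an online strategy which w.h.p.\ constructs a copy of $H$ within $(t+Ct^{4/5})n$ rounds.
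\end{theorem}

The leading term is best possible for all values of the parameters. This remains so in the \emph{offline} version of the process, where \Builder sees the whole sequence of offered vertices before choosing any edge.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C$ for which the following holds. Let $2\le\Delta<n$, let $1\le d\le\lceil\Delta/2\rceil$ and let $t=t(d,\Delta)$. Then some $d$-orientable $n$-vertex graph of maximum degree at most $\Delta$ w.h.p.\ requires at least $(t-Ct^{4/5})n$ rounds, even offline.
\end{proposition}

The extreme case $d=\lceil\Delta/2\rceil$ of Theorem~\ref{thm:main} gives $(\Delta/2+O(\Delta^{4/5}))n$ rounds for all graphs of maximum degree $\Delta$, and so contains the general bounds of \cite{BGHK} and \cite{ACEKSS}. The other extreme, $d=1$, sharpens the forest bound of \cite{BGHK} to $(1+o_\Delta(1))n\log\Delta$. In between, both parameters affect the leading constant; for instance, $d\sim\log\Delta$ gives $t\sim(3.146\ldots)d$. We also obtain an asymptotic answer to the question on degenerate graphs.

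\begin{corollary}\label{cor:degenerate}
Let $\Delta<n$, $\Delta\to\infty$ and $d=o(n)$. The number of rounds needed for the hardest $d$-degenerate $n$-vertex graph of maximum degree at most $\Delta$ is $(1+o(1))\,t(\min\{d,\lceil\Delta/2\rceil\},\Delta)\,n$, both online and offline.
\end{corollary}

\paragraph{Constructing graphs of unbounded degree}
Theorem~\ref{thm:main} is optimal in the worst case, but one would like to know the construction time of each individual graph. For sparse graphs we determine it asymptotically, with no assumption on the degrees. The relevant parameter is the \emph{domination number}, the least size of a set $A$ such that every vertex outside $A$ has a neighbour in $A$.

\begin{theorem}\label{thm:dom}
For every $\eps>0$ there is $C_\eps$ for which the following holds. Let $H$ be a $d$-orientable $n$-vertex graph with domination number $\gamma$. Then \Builder has an online strategy which w.h.p.\ constructs a copy of $H$ within $\big((1+\eps)\log(n/\gamma)+C_\eps d\big)n$ rounds.
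\end{theorem}

\begin{proposition}\label{prop:dom}
Let $H$ be any $n$-vertex graph with domination number $\gamma$, and suppose that $L=\log(n/\gamma)\ge30$. Then $H$ w.h.p.\ requires at least $(L-3\log L)n$ rounds, even offline.
\end{proposition}

Thus, whenever $d=o(\log(n/\gamma))$, the online and offline construction times of $H$ are both
\[
(1+o(1))\,n\log(n/\gamma).
\]
This covers every forest, and every planar graph, which cannot be built in a linear number of rounds.

\paragraph{Online versus offline}
It is tempting to guess that $\Delta$ can be replaced by $n/\gamma$ in Theorem~\ref{thm:main}, or that online play is asymptotically as fast as offline play whenever the construction time is a large multiple of $n$. Since $t(d,11)=(1+o_d(1))d$, the next result refutes both guesses.

\begin{proposition}\label{prop:gap}
For every sufficiently large fixed $d$ and all large $n$, there is a $d$-orientable $n$-vertex graph with domination number at least $n/11$ which w.h.p.\ can be constructed offline in $1.01dn$ rounds, but for which every online strategy w.h.p.\ needs more than $1.1dn$ rounds.
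\end{proposition}

We do not determine the true order of the error term in Theorem~\ref{thm:main}, and we leave the following open.

\begin{problem}
What is the optimal leading term in Theorem~\ref{thm:dom} when $\log(n/\gamma)=O(d)$?
\end{problem}

\subsection{Related Work}
For particular spanning graphs of small degree, the effort has gone into the constant in front of $n$. See \cite{GMP} for perfect matchings, \cite{FGMPS} for Hamilton cycles and \cite{PS} for triangle factors. Fixed subgraphs are treated in \cite{BHKPSS,BMPR}, and growing cliques in \cite{GKP}.

We use several earlier ideas. Switching the roles of two vertices, and repeating the attempt over shorter and shorter periods, is the method of \cite{BGHK}; Lemma~\ref{lem:race} is an abstract form of it. From \cite{ACEKSS} we take the Poissonised setting and the idea of a ``bridging'' step, in which the neighbours of a faulty vertex join themselves to a few candidates, who then supply the remaining edges. We also use the familiar peeling of a sparse graph into layers (see, e.g., \cite{BE}) and Montgomery's robustly matchable graphs \cite{Montgomery}.

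The difficulty here is that the degrees may be exponential in the number of offers per vertex, or larger. Once a vertex of large degree is known to be faulty, there is no time left for all of its neighbours to reconnect. We overcome this in two ways. Strategy~\ref{str:clones} prepares replacements before a fault is certain, at a moment which depends on the degree. Strategy~\ref{str:cascade} replaces the neighbours that fail to reconnect, then their neighbours, and so on, while keeping every replacement reversible.

\subsection{Paper Organization and Notation}
Section~\ref{sec:prelim} collects the tools common to both upper bounds. Theorem~\ref{thm:main}, Proposition~\ref{prop:lower} and Corollary~\ref{cor:degenerate} are proved in Section~\ref{sec:main}. Section~\ref{sec:dom} contains the proofs of Theorem~\ref{thm:dom} and Proposition~\ref{prop:dom}, and Section~\ref{sec:gap} that of Proposition~\ref{prop:gap}.

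Logarithms are natural. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods. The vertices of a target graph are often called \emph{roles}. Given an injection $\varphi$ from the roles to $[n]$, an edge $uv$ is \emph{missing} if $\varphi(u)\varphi(v)$ is not in \Builder's graph, and $\varphi$ is an \emph{embedding} if no edge is missing. We often use that a $d$-orientable graph is $2d$-degenerate, and that at least half of its vertices have degree at most $4d$.

\section{Preliminaries}\label{sec:prelim}

We work in continuous time. Each vertex has an independent Poisson clock of rate $1$ and is offered whenever it \emph{rings}. \Builder can simulate this by generating the times of the rounds himself. By time $T\ge1$ there have been $\Po(Tn)$ rounds, which is w.h.p.\ $(T\pm T^{2/3})n$. Hence it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:dom} and Proposition~\ref{prop:lower} with ``$Tn$ rounds'' replaced by ``time $T$''.

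A vertex \emph{works on} a set if, whenever it rings, \Builder joins it to a member of the set to which it is not yet adjacent, if there is one. Rings for which no move is prescribed are ignored.

For an integer $a\ge1$, put $F_a(x)=\mathbb P[\Po(x)<a]$ and $I_a(x)=x-a-a\log(x/a)$.

\begin{lemma}\label{lem:tails}
Let $x,y\ge0$ and $0<\theta<1$.
\begin{enumerate}
\item[(a)] If $x\ge a$, then $e^{-I_a(x)}/(ex)\le F_a(x)\le e^{-I_a(x)}$. In particular, $F_a(4a)\le e^{-a}$.
\item[(b)] If $x\ge a$, then $I_a(x+y)-I_a(x)\ge y^2/(2(a+y))$.
\item[(c)] $F_a(x)$ is at most each of $e^yF_a(x+y)$, $(1+x)^ae^{-x}$ and $\theta^{-a}e^{-(1-\theta)x}$.
\item[(d)] If the probabilities of some independent events sum to at most $\mu\le1$, then at least $x$ of them occur with probability at most $\mu^x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound in (c) holds because a clock is silent for time $y$ with probability $e^{-y}$. The second follows by comparing coefficients, and the third is Markov's inequality for $\theta^{\Po(x)}$. Taking $\theta=a/x$ gives the upper bound in (a). The lower bound follows from $F_a(x)\ge\mathbb P[\Po(x)=a-1]$ and $a!\le e\sqrt a(a/e)^a$. For (b), integrate $I_a'(x+u)\ge u/(a+y)$ over $0\le u\le y$. Item (d) is a union bound.
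\end{proof}

Each upper bound proof has a parameter $w\ge\max\{d,w_0\}$, where $w_0$ is a sufficiently large absolute constant. We always set
\[
k=\lceil w^{0.26}\rceil,\qquad \ell=\lceil w^{1.02}\rceil .
\]
Our estimates use that, as $w$ grows,
\[
w\ll w^{1.01}\ll\ell\ll \ell\log w\ll w^{1.03}\ll k^4,\qquad \log w\ll k,\qquad k^3\log w\ll w^{4/5}.
\]
By passing to subsequences, we may assume that $w$ is bounded or tends to infinity, and that each case distinction below has the same outcome for all $n$.

\begin{lemma}\label{lem:count}
Suppose that the probabilities of at most $n$ events sum to at most $y/w$. If $w$ is bounded, suppose also that $y=\Omega(n)$ and that each event is independent of all but $O(1)$ of the others. Then w.h.p.\ at most $y$ of the events occur.
\end{lemma}
\begin{proof}
If $w\to\infty$, use Markov's inequality. Otherwise the number of events that occur has variance $O(n)$, and we use Chebyshev's inequality.
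\end{proof}

\Builder will often hand out spare vertices from a \emph{pool}. From the moment a vertex is handed out, its clock is independent of the past. We may therefore analyse the process as if every role had a private supply of spare vertices with independent clocks, provided we check that w.h.p.\ the real pool does not run out.

The next lemma says that a task can be done very quickly if enough candidates attempt it.

\begin{lemma}\label{lem:race}
Let $D\ge1$. Suppose that \Builder has $m$ tasks and, at all times, $M$ candidates. Suppose that whenever he divides the candidates among the unfinished tasks and waits for time $\delta\le1$, then, given the past, the candidates succeed independently with probability at least $(\delta/eD)^{2D}$ each, and every task with a successful candidate gets finished. If $\tau:=22D^2(m/M)^{1/4D}\le1$, then he can finish all tasks in time $\tau$ with probability at least $1-me^{-\sqrt M/8}$.
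\end{lemma}
\begin{proof}
When $r$ tasks remain, give each of them $\lfloor M/r\rfloor$ candidates and take $\delta=eD(r/M)^{1/4D}$. A candidate succeeds with probability at least $\sqrt{r/M}$, so a task stays unfinished with probability at most $e^{-\sqrt{M/r}/2}$. As $M/r\ge22^4$, more than $r/2$ tasks stay unfinished with probability at most $2^re^{-\sqrt{Mr}/4}\le e^{-\sqrt M/8}$. If every step halves the number of tasks, then there are at most $m$ steps, and their total length is at most $eD(m/M)^{1/4D}/(1-2^{-1/4D})\le\tau$.
\end{proof}

The \emph{layers} $V_1,V_2,\ldots$ of a $d$-orientable graph $G$ are defined by letting $V_i$ be the set of vertices of degree at most $4d$ in $G-(V_1\cup\dots\cup V_{i-1})$. At most $2^{-i}v(G)$ vertices lie above layer $i$, and each vertex has at most $4d$ neighbours in its own and higher layers.

\begin{lemma}\label{lem:extend}
Let $G$ be $d$-orientable, and let $W\subseteq V(G)$ be such that each role in $W$ has at most $6w$ neighbours outside $W$. Suppose that \Builder has an embedding of $G-W$ and a pool of $M\to\infty$ vertices outside its image, where $|W|\le Me^{-w^{1.01}}$. Then w.h.p.\ he can extend the embedding to $G$ in time $1$, mapping $W$ into the pool.
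\end{lemma}
\begin{proof}
Let $D=\lceil10w\rceil$. Split each layer of $G[W]$ into $4d+1\le D$ independent sets, and embed these sets one at a time, from the highest layer down. When its turn comes, a role has at most $D$ embedded neighbours. Apply Lemma~\ref{lem:race}, with the roles of the current set as tasks and $\lceil M/2\rceil$ unused pool vertices as candidates. A candidate works on the images of the embedded neighbours of its role. It succeeds if it rings $D$ times, which has probability at least $e^{-\delta}\delta^D/D!\ge(\delta/eD)^D$. The total time is at most
\[
\sum_{i\ge1}22D^3\big(2^{2-i}e^{-w^{1.01}}\big)^{1/4D}=O(D^4)\,e^{-w^{1.01}/4D}\le1,
\]
and the failure probability is at most $Me^{-\sqrt{M/2}/8}=o(1)$.
\end{proof}

A role of large degree cannot be re-embedded alone by Lemma~\ref{lem:extend}. We now show that all but very few roles can be re-embedded together with a set of moderate size.

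\begin{lemma}\label{lem:core}
Every $d$-orientable graph $G$ on at most $n$ vertices has a set $U$ of at most $2^{1-\ell}n$ vertices, called its \emph{core}, with the following properties.
\begin{enumerate}
\item[(a)] Each $x\notin U$ lies in a set $K(x)$ of size at most $e^{w^{1.03}}$, all of whose members have at most $4d$ neighbours outside $K(x)$. In particular, $x$ has degree at most $2e^{w^{1.03}}$.
\item[(b)] $V(G)$ has an ordering which begins with $U$ and in which each $x\notin U$ has at most $4d$ earlier neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x$ in the first $\ell$ layers, let $K(x)$ be the set of vertices reachable from $x$ by a path, possibly trivial, along which the layers strictly decrease. A member of $K(x)$ has all its lower neighbours in $K(x)$, and so has at most $4d$ neighbours outside. Following such paths backwards, we see that each vertex lies in at most $(4d)^\ell$ of the sets $K(x)$. Hence at most $2^{-\ell}n$ vertices $x$ have $|K(x)|>(8d)^\ell$. Let $U$ consist of these vertices and of all vertices above layer $\ell$. This gives (a).

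For (b), list $U$ first and then the other vertices by decreasing layer. If $x\notin U$ and $u$ is a neighbour of $x$ in a lower layer, then $K(u)\subseteq K(x)$. So $u\notin U$, and $u$ comes after $x$.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $G$ be a $d$-orientable graph on $n-M$ vertices, with core $U$.
\begin{enumerate}
\item[(a)] W.h.p.\ \Builder can embed $G[U]$ in time $1$.
\item[(b)] Suppose that $M\ge ne^{-2w}$ and $M\to\infty$. If \Builder has an embedding of $G-X$, where $X\cap U=\emptyset$ and $|X|\le ne^{-k^4/5}$, then w.h.p.\ he can obtain an embedding of $G$ in time $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lem:extend} to $G[U]$ with $W=U$ and pool $[n]$. For (b), apply it to $G$ with $W=\bigcup_{x\in X}K(x)$, noting that $|W|\le ne^{-k^4/5+w^{1.03}}\le Me^{-w^{1.01}}$.
\end{proof}

Finally, we need the following result of Montgomery.

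\begin{lemma}[{\cite[Lemma 2.8]{Montgomery}}]\label{lem:template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $40$ with classes $R$ and $P\cup P'$, where $|R|=3m$ and $P,P'$ are disjoint sets of size $2m$, such that for every $P''\subseteq P'$ of size $m$ there is a perfect matching between $R$ and $P\cup P''$.
\end{lemma}

\section{Constructing Spanning Graphs of Given Density and Maximum Degree}\label{sec:main}

The plan for Theorem~\ref{thm:main} is as follows. \Builder sets aside a set $S$ of roles with small, disjoint neighbourhoods, which leaves him a pool of $|S|$ vertices. He spends almost all of his time on one fixed injection of $H-S$, while preparing replacements for the vertices that fall behind. These replacements leave so few faults that Lemma~\ref{lem:finish} applies. At the end he places the unused vertices in $S$.

\subsection{The Initial Embedding and the Easy Case of Theorem \ref{thm:main}}

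Let $w=t(d,\Delta)$, so that $d+\log\Delta\le w$. We may assume that $w\ge w_0$: otherwise we increase $\Delta$ to $\lceil e^{w_0}\rceil$ and adjust $C$. Put $h=d+k^3$ and $T=t(h,\Delta)+k^3$. We claim that
\begin{equation}\label{eq:T}
F_d(T)\le F_h(T)\le e^{-k^2}/\Delta\qquad\text{and}\qquad T\le w+k^3(2+\log w).
\end{equation}
The first part follows from Lemma~\ref{lem:tails}(a,b), as $k^6/(2(h+k^3))\ge k^6/(4w)\ge k^2$. For the second, treat $d$ as a real variable in \eqref{eq:t} and write $r=t/d$. Then $r$ decreases as $d$ grows, and $\partial t/\partial d=\frac{r\log r}{r-1}\le1+\log r$. Between $d$ and $h$ this is at most $1+\log w$.

Fix an orientation of $H$ with out-degrees at most $d$. Suppose first that $n\le\Delta e^{k^2/2}$. Then $w\to\infty$, and by \eqref{eq:T} w.h.p.\ every vertex rings $d$ times by time $T$. \Builder then wins by fixing any bijection and letting each vertex claim the out-edges of its role. From now on we assume that $n>\Delta e^{k^2/2}$.

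At least $n/2$ roles have degree at most $4d$, and each of them is within distance two of at most $5d\Delta$ roles. So we can greedily choose a set $S$ of such roles, with pairwise disjoint closed neighbourhoods, of size
\[
M:=|S|\ge\frac n{10d\Delta}\ge\max\Big\{ne^{-2w},\frac{e^{k^2/2}}{10w}\Big\}.
\]
In particular $M\to\infty$. Let $G=H-S$ and let $U$ be the core of $G$. \Builder embeds $G[U]$ using Lemma~\ref{lem:finish}(a), and extends this embedding arbitrarily to an injection $\varphi:V(G)\to[n]$. The other $M$ vertices form the pool. We now reset the time to $0$.

\subsection{Repairing the Embedding}

Order $V(G)$ so that each role has at most $2d$ earlier neighbours, called its \emph{parents}. Its later neighbours are its \emph{children}. This order is unrelated to the orientation. For $v\in V(G)$, put
\[
\Delta_v=\max\{1,\deg_G(v)\},\qquad T_v=T-\log\Delta_v>0.
\]
Call $v$ \emph{suspect} if $\varphi(v)$ rings fewer than $d$ times by time $T_v$, and \emph{bad} if it rings fewer than $d$ times by time $T$. Every bad role is suspect. By \eqref{eq:T} and Lemma~\ref{lem:tails}(c),
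\begin{equation}\label{eq:suspect}
\mathbb P[v\text{ is bad}]\le e^{-k^2}/\Delta,\qquad\mathbb P[v\text{ is suspect}]\le e^{-k^2}\Delta_v/\Delta .
\end{equation}

The two kinds of neighbours will be treated differently. A role may have very many children, so they need the extra time $\log\Delta_v$ to reach a replacement. They can afford to act on suspicion, since each of them has few parents. A parent may have too many suspect children to serve them all. But a role has few parents, so these can wait until it is known to be bad.

\begin{strategy}\label{str:clones}
If $v$ is suspect, then at time $T_v$ it receives $k$ fresh pool vertices, its \emph{clones}.
\begin{enumerate}
\item Stage 1 lasts until time $T'=T+2k^3\log w$. Each $\varphi(v)$ reserves its first $d$ rings for the out-edges of $v$ in $G$. After that it works on the set of all clones received so far by the parents of $v$.
\item Stage 2 has length $4k^3$. Each $\varphi(v)$ works on the clones of the bad children of $v$.
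\item Stage 3 has length $8k^3$. Each clone of a bad role $v$ works on the set consisting of $\varphi(N_G(v))$ and of all clones of bad neighbours of $v$. If some clone of $v$ ends up adjacent to this whole set, then $v$ is \emph{repaired}.
\end{enumerate}
\end{strategy}

By \eqref{eq:suspect}, the expected number of suspect roles is at most $3dne^{-k^2}/\Delta\le M/(kw)$. The roles are suspect independently, so by Lemma~\ref{lem:count} the pool w.h.p.\ does not run out.

\begin{lemma}\label{lem:repair}
Each role $v$ is bad and unrepaired with probability at most $e^{-k^4/2}$.
\end{lemma}
\begin{proof}
Call a child $u$ of $v$ \emph{slow} if $\varphi(u)$ rings fewer than $h$ times in $[0,T]$, or fewer than $k^3$ times in $(T_v,T']$. Since $1+T'-T_v\le2w$, it follows from \eqref{eq:T} and Lemma~\ref{lem:tails}(c) that this has probability at most
\[
e^{-k^2}/\Delta+(2w)^{k^3}w^{-2k^3}/\Delta_v\le2e^{-k^2}/\Delta_v .
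\]
Call a parent $u$ of $v$ \emph{slow} if $\varphi(u)$ rings fewer than $k^3$ times in Stage 2. This has probability at most $e^{-k^3}$. Consider the following events.
\begin{enumerate}
\item[(i)] Some role in $N_G[v]$ has more than $k^2$ suspect parents or more than $k^2$ bad neighbours.
\item[(ii)] More than $k^2$ neighbours of $v$ are slow.
\item[(iii)] The role $v$ is bad, and each of its clones rings fewer than $2k^3$ times in Stage 3.
\end{enumerate}
By \eqref{eq:suspect} and Lemma~\ref{lem:tails}(a,d), their probabilities sum to at most
\[
(\Delta+1)\big((2de^{-k^2})^{k^2}+e^{-k^4}\big)+(3e^{-k^2})^{k^2}+e^{-2k^4}\le e^{-k^4/2}.
\]

Suppose that $v$ is bad and that none of these events occurs. Let $u$ be a child of $v$ which is not slow. The last $k^3$ rings of $\varphi(u)$ in Stage 1 come after $T_v$ and after its first $d$ rings. The set on which it works never has more than $k^3$ members, so $\varphi(u)$ becomes adjacent to all clones of $v$. In the same way, the image of a parent which is not slow becomes adjacent to all clones of $v$ in Stage 2. So at the start of Stage 3, a clone of $v$ lacks at most $k^2$ edges to $\varphi(N_G(v))$ and at most $k^3$ edges to clones. Some clone rings at least $2k^3$ times, and so $v$ is repaired.
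\end{proof}

\begin{lemma}\label{lem:G}
W.h.p.\ \Builder has an embedding of $G$ by time $T'+12k^3+1$.
\end{lemma}
\begin{proof}
Run Strategy~\ref{str:clones}, and move each repaired role to a clone which witnesses its repair. Then no edge at a repaired role is missing. Any other edge is present if its tail is not bad or if both of its ends lie in $U$. Hence we have an embedding of $G-X$, where $X$ is the set of roles $x\notin U$ such that $N_G[x]$ contains an unrepaired bad role.

By Lemma~\ref{lem:repair}, $\mathbb E|X|\le(\Delta+1)ne^{-k^4/2}$. The event $x\in X$ depends only on the clocks of the images and clones of roles within a bounded distance of $x$, and $\Delta\le e^w$. So Lemma~\ref{lem:count} gives $|X|\le ne^{-k^4/5}$ w.h.p. Now apply Lemma~\ref{lem:finish}(b).
\end{proof}

\subsection{Completing the Construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be the embedding given by Lemma~\ref{lem:G}. It remains to fill the $M$ roles in $S$ with the $M$ unused vertices. A vertex can fill $s\in S$ if it is adjacent to all of $\Gamma_s:=\psi(N_H(s))$. The sets $\Gamma_s$ are pairwise disjoint and have size at most $4d$.

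Let $g=k^2$. Split $S$ into groups of between $g$ and $2g$ roles, and allot to each group as many unused vertices as it has roles. For time $8g$, each vertex of each $\Gamma_s$ works on the vertices allotted to the group of $s$. Call it \emph{late} if it rings fewer than $2g$ times. Then, for time $4g$, each allotted vertex works on the late vertices of its group. Call it \emph{idle} if it rings fewer than $g$ times.

Suppose that a group has fewer than $g/2$ late vertices and fewer than $g/2$ idle ones. Then each allotted vertex which is not idle can fill any role of the group. There are more than $g/2$ such vertices, which is enough for the roles $s$ with a late vertex in $\Gamma_s$. The other roles can be filled by any allotted vertices. So a group fails to be filled with probability at most
\[
(8dge^{-2g})^{g/2}+(2ge^{-g})^{g/2}\le e^{-k^4/3}.
\]
Different groups use different clocks. By Lemma~\ref{lem:count}, w.h.p.\ at most $Me^{-k^4/4}$ roles are left unfilled.

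Pair each unfilled role $s$ with an unused vertex $y$, and regard these pairs as tasks. The candidates are $\lceil M/2\rceil$ filled roles of $S$. When a role $s'$, currently filled by $y'$, is assigned to $(s,y)$, the vertex $y'$ works on $\Gamma_s$ and every vertex of $\Gamma_{s'}$ works on $\{y\}$. Let $D=4d$. The candidate succeeds if $y'$ rings $D$ times and every vertex of $\Gamma_{s'}$ rings. In that case \Builder can fill $s$ with $y'$ and $s'$ with $y$. In time $\delta\le1$, success has probability at least $(\delta/eD)^D(\delta/e)^D$, and different candidates use different clocks. Since $22D^2(2e^{-k^4/4})^{1/4D}\le1$, Lemma~\ref{lem:race} w.h.p.\ completes the copy of $H$ in time $1$.

By \eqref{eq:T}, the total time is $T'+O(k^3)=w+O(k^3\log w)=w+O(w^{4/5})$.
\end{proof}

\subsection{A Lower Bound: Proof of Proposition \ref{prop:lower}}

We first record that no small set of vertices rings very often.

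\begin{lemma}\label{lem:sets}
Let $s\ge1$, and let $a$ be an integer with $ne^{-s}\le a\le n$. W.h.p.\ every set of $a$ vertices rings at most $10sa$ times in total by time $s$.
\end{lemma}
\begin{proof}
Since $\mathbb E e^{\Po(sa)}\le e^{2sa}$, a given set fails with probability at most $e^{-8sa}$. There are at most $(en/a)^a\le e^{2sa}$ sets, and $sa\ge\max\{s,ne^{-s}\}\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $t$ exceeds a large constant. Put $T=t-t^{4/5}$. If $T\le d$, take the $(d-1)$st power of the $n$-cycle, which has $(d-1)n$ edges.

Suppose now that $T>d$. By Lemma~\ref{lem:tails}(b) we have $I_d(T)\le\log\Delta-t^{3/5}/2$, so Lemma~\ref{lem:tails}(a) gives $F_d(T)\ge t^3/\Delta$. In particular $\Delta\ge t^3$. Let $a=\lceil dn/\Delta\rceil$, so that $d\le a\le2tn/\Delta<n$. Take a set $A$ of $a$ roles, and join each of the other $n-a$ roles to $d$ members of $A$, running through $A$ cyclically. The resulting graph $H$ is $d$-degenerate and has maximum degree at most $\Delta$.

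Suppose that \Builder has a copy of $H$ at time $T$. A vertex which rang fewer than $d$ times either lies in the image of $A$, or has received an edge claimed by a vertex of that image. By Lemma~\ref{lem:sets} with $s=t$, w.h.p.\ this allows at most $11ta\le22t^2n/\Delta$ such vertices. But their number is binomial with mean at least $t^3n/\Delta\ge\max\{t^3,ne^{-t}\}\to\infty$. So w.h.p.\ it exceeds $t^3n/(2\Delta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degenerate}]
Apply Theorem~\ref{thm:main} and the proof above with $d'=\min\{d,\lceil\Delta/2\rceil\}$. In place of the power of a cycle, use the $(d'-1)$st power of a path, which is $d$-degenerate and has at least $(d'-1)(n-d')$ edges.
\end{proof}

\section{Constructing Spanning Graphs of Unbounded Degree}\label{sec:dom}

At time $\log(n/\gamma)$, about $\gamma$ vertices have not yet rung. To prove Theorem~\ref{thm:dom} we must place these vertices almost at once, and the only roles available for them may have very large degree. Section~\ref{subsec:cascade} gives a fast way of moving such roles. We use it first to embed almost-spanning graphs, and then again, together with an absorbing structure, to prove the theorem.

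\subsection{Moving Roles of Large Degree}\label{subsec:cascade}

Consider an acyclic digraph with out-degrees at most $4d$. In this section the \emph{parents} of a role are its out-neighbours. Let $Z_j(B)$ be the set of roles from which a directed path of length at most $j$ leads to $B$, and let $Z(B)=Z_k(B)$. Since $(4d+1)^{k+1}\le e^{k^2/10}$,
\begin{equation}\label{eq:zone}
\text{each role lies in $Z_{k+1}(\{b\})$ for at most $e^{k^2/10}$ roles $b$.}
\end{equation}

\begin{setting}\label{setting}
We have an acyclic digraph $G$ on at most $n$ roles with out-degrees at most $4d$, an injection $\varphi:V(G)\to[n]$ and a set $B\subseteq V(G)$. Outside the image of $\varphi$ we have distinct vertices $y_b$, $b\in B$, and a pool of at least $k^5|Z(B)|$ further vertices. The following conditions hold.
\begin{enumerate}
\item Every missing arc has its tail in $B$, and $y_b$ is adjacent to $\varphi(u)$ for every parent $u$ of $b\in B$.
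\item No role has more than $k^2$ parents in $B$.
\item All roles in $Z(B)$ have degree at most $2e^{w^{1.03}}$.
\end{enumerate}
\end{setting}

\Builder would like to move each $b\in B$ to $y_b$. An in-neighbour of $b$ which fails to reconnect must be moved too, and this may start a chain of moves. He decides which moves to make only at the very end. As a result, a chain survives only if each of its vertices stays inactive from the moment the chain reaches it until the end. The logarithm of the survival probability is therefore quadratic in the length of the chain.

For $v\in Z(B)$, let $\pi(v)=y_v$ if $v\in B$, and $\pi(v)=\varphi(v)$ otherwise.

\begin{strategy}\label{str:cascade}
Give each $v\in Z(B)$ disjoint sets $A_{v,1},\ldots,A_{v,k-1}$ of $k^4$ pool vertices each. For time $16d$, these vertices work on the images under $\varphi$ of the parents of $v$.

For $b\in B$, declare $b^1=y_b$ to be a \emph{substitute} of $b$. Then play $k$ periods of length $8k^2$. A vertex \emph{sleeps} in a period if it rings fewer than $2k^2$ times in it. In period $i$, do the following for every $v\in Z(B)$.
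\begin{enumerate}
\item The vertex $\pi(v)$ works on all substitutes of parents of $v$ declared before the period. If $i<k$, so do the vertices of $A_{v,i}$.
\item Call a vertex of $A_{v,i}$ \emph{ready} if it rang at least $4d$ times in the first $16d$ time units and did not sleep in period $i$. If $i<k$, $\pi(v)$ slept in period $i$, and $A_{v,i}$ has a ready vertex, then declare one such vertex to be the substitute $v^{i+1}$ of $v$.
\end{enumerate}
\end{strategy}

\begin{lemma}\label{lem:cascade}
In Setting~\ref{setting}, Strategy~\ref{str:cascade} takes time $16d+8k^3$ and w.h.p.\ yields a set $X\subseteq Z(B)$ with $|X|\le ne^{-k^4/4}$ and the following property. For every $B'\subseteq B$ there is an injection $\varphi':V(G)\to[n]$ such that:
\begin{enumerate}
\item[(a)] $\varphi'=\varphi$ outside $Z(B')$, and each $\varphi'(v)$ is $\varphi(v)$, $y_v$ or a pool vertex;
\item[(b)] $\varphi'(b)=y_b$ for each $b\in B'\setminus X$ which has no parents;
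\item[(c)] every arc missing under $\varphi'$ has its tail in $(B\setminus B')\cup(X\cap Z(B'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the set of $v\in Z(B)$ for which one of the following holds.
\begin{enumerate}
\item[(X1)] Some $A_{v,i}$ has no ready vertex.
\item[(X2)] There are more than $k^2$ pairs $(u,i)$ such that $u\in Z(B)$ is a parent of $v$ and $\pi(u)$ sleeps in period $i$.
\item[(X3)] There is a directed path $v=v_k\to v_{k-1}\to\dots\to v_1$ in $Z(B)$ such that each $\pi(v_i)$ sleeps in all of the periods $i,\ldots,k$.
\end{enumerate}
A vertex sleeps in a period with probability at most $e^{-k^2}$, independently for different vertices and periods. Therefore
\[
\mathbb P[v\in X]\le k2^{-k^4}+(4dke^{-k^2})^{k^2}+(4d)^ke^{-k^2\cdot k(k+1)/2}\le e^{-k^4/3}.
\]
This event depends only on clocks belonging to roles within distance $k$ of $v$ in $G[Z(B)]$. By Condition 3 and Lemma~\ref{lem:count}, w.h.p.\ $|X|\le ne^{-k^4/4}$.

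If $v\in Z(B)\setminus X$, then by Condition 2 and the failure of (X2), its parents have at most $2k^2$ substitutes altogether. So a vertex which works for $v$ in period $i$, and does not sleep in it, becomes adjacent to every substitute $u^j$ with $u$ a parent of $v$ and $j\le i$.

Fix $B'$, and write $v^0=\varphi(v)$. We define an index $\iota(v)$ for each role, treating parents first, and set $\varphi'(v)=v^{\iota(v)}$. Let $\beta$ be the largest index of a parent of $v$, or $0$ if there is no parent. Use the first of the following rules that applies.
\begin{enumerate}
\item[(R1)] If $v\in X\cup(B\setminus B')$ or $v\notin Z(B')$, put $\iota(v)=0$.
\item[(R2)] If $\beta=0$, or if there is a period $i\ge\beta$ in which $\pi(v)$ does not sleep, put $\iota(v)=1$ when $v\in B'$ and $\iota(v)=0$ otherwise. Thus $\varphi'(v)=\pi(v)$.
\item[(R3)] Put $\iota(v)=\beta+1$.
\end{enumerate}
We claim that if $\iota(v)=j\ge1$, then $j\le k$, the substitute $v^j$ exists, and there is a directed path $v=v_{j-1}\to\dots\to v_0\in B'$ such that $\pi(v_i)$ sleeps in periods $i,\ldots,k$ for all $1\le i<j$. This is trivial under (R2). Under (R3) we have $\beta\ge1$, and $\pi(v)$ sleeps in periods $\beta,\ldots,k$. By induction, we obtain the path by prepending $v$ to the path of a parent of index $\beta$. As $v$ does not satisfy (X3), we have $\beta<k$. As it does not satisfy (X1), the substitute $v^{\beta+1}$ was declared. This proves the claim.

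So $\varphi'$ is a well-defined injection, and (a) and (b) hold. Under (R2) and (R3), the vertex $\varphi'(v)$ is adjacent to $u^0$ for all parents $u$ of $v$, by Condition 1 or by readiness. It is also adjacent to all their substitutes $u^j$ with $j\le\beta$, as noted above. Hence no arc leaving $v$ is missing. Finally, suppose that $v\notin Z(B')\cup B$. By the claim, all roles of positive index lie in $Z_{k-1}(B')$. So $v$ and its parents have index $0$, and again no arc leaving $v$ is missing. This proves (c).
\end{proof}

\subsection{Almost-Spanning Graphs}

\begin{lemma}\label{lem:almost}
Let $\eps>0$ be fixed, and let $G$ be a $d$-orientable graph on $n-M$ vertices, where $M\ge1$. W.h.p.\ \Builder can embed $G$ in time $(1+\eps)\log(n/M)+O_\eps(d)$.
\end{lemma}
\begin{proof}
Let $w=\max\{w_0,d+\log(n/M)\}$, and let $U$ be the core of $G$. Embed $G[U]$ by Lemma~\ref{lem:finish}(a), and extend this to an injection $\varphi$ of $V(G)$. Discard the edges inside $U$, and direct every other edge towards its earlier end in the order of Lemma~\ref{lem:core}(b). The resulting digraph is acyclic with out-degrees at most $4d$, and the roles in $U$ have no parents.

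By Lemma~\ref{lem:tails}(c), there is $T\le(1+\eps/2)(\log(n/M)+k^2)+O_\eps(d)$ with $F_{4d}(T)\le e^{-k^2}M/n$. For time $T$, let each $\varphi(v)$ work on the images of the parents of $v$. Let $B_0$ be the set of $v\notin U$ such that $\varphi(v)$ rings fewer than $4d$ times. If $M\le e^{k^2/2}$, then $w\to\infty$ and w.h.p.\ $B_0=\emptyset$, so we are done. Otherwise $M\ge\max\{e^{k^2/2},ne^{-w}\}\to\infty$.

Directed paths into $B_0$ avoid $U$, and the degrees outside $U$ are at most $2e^{w^{1.03}}$. This provides the independence needed for both uses of Lemma~\ref{lem:count} below. By \eqref{eq:zone} we have $\mathbb E|Z(B_0)|\le Me^{-9k^2/10}$, so w.h.p.\ $|Z(B_0)|\le Me^{-k^2/2}\le M/(2k^5)$.

Give each $b\in B_0$ a set of $k^4$ unused vertices, which work for time $16d$ on the images of the parents of $b$. Let $y_b$ be one of them which rings at least $4d$ times, if there is one. Let $X_0$ consist of the roles $b\in B_0$ for which there is none, and of all roles with more than $k^2$ parents in $B_0$. Each role lies in $X_0$ with probability at most $e^{-k^4}+(4de^{-k^2})^{k^2}$, so w.h.p.\ $|X_0|\le ne^{-k^4/4}$.

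After the arcs leaving $X_0$ are deleted, we are in Setting~\ref{setting} with $B=B_0\setminus X_0$. Apply Lemma~\ref{lem:cascade} with $B'=B$. The injection $\varphi'$ agrees with $\varphi$ on $U$, so it embeds $G-(X\cup X_0)$. The set $X\cup X_0$ avoids $U$ and has size at most $ne^{-k^4/5}$. Lemma~\ref{lem:finish}(b) now gives an embedding of $G$. The total time is $T+32d+8k^3+2$, which is as claimed since $k^3=O(w^{4/5})$.
\end{proof}

\subsection{Absorbing the Remaining Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $L=\log(n/\gamma)$ and $w=\max\{w_0,d+L\}$. Since $k^3=O(w^{4/5})$, it suffices to construct $H$ in time $(1+\eps/2)L+O_\eps(d+k^3)$. Fix an orientation of $H$ with out-degrees at most $d$.

Suppose first that $\gamma\le e^{3k^2}$. Then $\log n\le L+3k^2$ and $w\to\infty$. By Lemma~\ref{lem:tails}(c), there is a time $T$ within our budget with $F_d(T)\le e^{-L-4k^2}=o(1/n)$. W.h.p.\ every vertex rings $d$ times by then, so any fixed bijection works. From now on we assume that $\gamma>e^{3k^2}$. In particular $m:=\lfloor n/(60d)\rfloor\ge\sqrt n$.

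\medskip\noindent\textbf{Choosing special roles.}
Let $S$ be a maximal set of roles for which the sets $\{s\}\cup N^+(s)$, $s\in S$, are pairwise disjoint. By maximality, the union of these sets is dominating, so $|S|\ge\gamma/(d+1)\ge ne^{-2w}$. The set $S$ is independent. Each role has at most $d$ out-neighbours and at most one in-neighbour in $S$.

We now change the orientation. List $S$ first, then list $H-S$ so that each role has at most $2d$ earlier neighbours in $H-S$, and direct each edge towards its earlier end. This orientation is acyclic, its out-degrees are at most $3d+1\le4d$, and the roles in $S$ have no parents. The sets $Z_j(\cdot)$ refer to this orientation.

Let $U$ be the core of $H$, and let $S_0$ be the set of $s\in S$ with $Z(\{s\})\cap U=\emptyset$. By \eqref{eq:zone}, $|S\setminus S_0|\le|U|e^{k^2/10}\le|S|/4$. Choose $S_1\subseteq S_0$ of size $\lfloor ne^{-k^4/8}\rfloor$. Since $N[S_1]\subseteq Z(S_1)$ avoids $U$, we may define
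\[
W=\bigcup_{x\in N[S_1]}K(x).
\]
By Lemma~\ref{lem:core}(a), each role in $W$ has at most $4d$ neighbours outside $W$, and $|W|\le ne^{-k^4/10}\le|S|/4$.

\begin{claim}\label{claim:B}
There is $B\subseteq S_0\setminus W$ such that $|B|\ge\gamma e^{-2k^2}$, $|Z_{k+1}(B)|\le ne^{-k^2/2}$, and no role has more than $k^2$ neighbours in $B$.
\end{claim}
\begin{proof}
Put each role of $S_0\setminus W$ into a set $B^*$ independently with probability $e^{-k^2}$. Then $\mu:=\mathbb E|B^*|\ge\gamma e^{-k^2}/(4d)\ge\max\{e^{k^2},ne^{-3w}\}$. Call a role \emph{crowded} if it has more than $k^2$ neighbours in $B^*$. The expected number of members of $B^*$ with a crowded neighbour is at most $n(d+1)((d+1)e^{-k^2})^{k^2}\le\mu/40$. By \eqref{eq:zone}, $\mathbb E|Z_{k+1}(B^*)|\le ne^{-9k^2/10}$. By the inequalities of Chebyshev and Markov, there is an outcome in which $|B^*|\ge\mu/2$, $|Z_{k+1}(B^*)|\le ne^{-k^2/2}$, and at most $\mu/4$ members have a crowded neighbour. Delete those members.
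\end{proof}

Write $Z=Z(B)$. Then $k^5|Z|+|W|\le m/4$ and $|N[Z\cup W]|\le(4d+1)(|Z_{k+1}(B)|+|W|)\le n/4$. So at least $n/4$ roles outside $N[Z\cup W]$ have degree at most $4d$. Among them we choose an independent set $R$ of size $3m\le n/(20d)$. Let $H_1=H-W-R$, and note that $N(R)\subseteq V(H_1)\setminus Z$.

The roles in $B$ will receive almost all of the vertices left over by Lemma~\ref{lem:almost}, and $S_1$ will receive the rest. The set $R$ will absorb the vertices displaced along the way.

\medskip\noindent\textbf{An auxiliary graph.}
Take disjoint sets $P$ and $Q$ of new roles, with $|P|=2m$ and $|Q|=m+|W|-|B|$. Place the bipartite graph of Lemma~\ref{lem:template} on $R$ and $P\cup P'$, where $P'$ consists of $(Z\setminus W)\cup Q$ and of enough dummy elements to have size $2m$. We call it the \emph{template}.

Form $H^*$ from $H_1$ by adding the roles in $P\cup Q$, and then joining $x\in P\cup Q\cup(Z\setminus W)$ to all of $N_H(r)$ whenever $xr$ is an edge of the template. Directing the new edges away from $x$ shows that $H^*$ is $161d$-orientable. Moreover,
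\[
v(H^*)=(n-|W|-3m)+2m+(m+|W|-|B|)=n-|B|.
\]

\medskip\noindent\textbf{Phase 1.}
By Lemma~\ref{lem:almost} and Claim~\ref{claim:B}, \Builder w.h.p.\ obtains an embedding $\varphi$ of $H^*$ in time $(1+\eps/2)(L+2k^2)+O_\eps(d)$. Label the unused vertices as $y_b$, $b\in B$.

\medskip\noindent\textbf{Phase 2.}
The digraph $H_1$, with the restriction of $\varphi$, the set $B$ and the pool $\varphi(Q)$, is as in Setting~\ref{setting}. Indeed, no arc is missing and the roles in $B$ have no parents, Condition 2 is part of Claim~\ref{claim:B}, and Condition 3 holds because $Z$ avoids $U$.

Apply Lemma~\ref{lem:cascade}, and let $B'$ be the set of $b\in B$ with $Z(\{b\})\cap X=\emptyset$. No arc has its tail in $B$, and $X\cap Z(B')=\emptyset$. Hence $\varphi'$ is an embedding of $H_1$. It agrees with $\varphi$ outside $Z$, and it uses $y_b$ for every $b\in B'$. By \eqref{eq:zone}, $|B\setminus B'|\le|X|e^{k^2/10}\le ne^{-k^4/8}$. So at most $|S_1|$ of the vertices $y_b$ are unused.

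\medskip\noindent\textbf{Phase 3.}
Map $S_1$ injectively, using all of the unused vertices $y_b$ and as many unused vertices of $\varphi(Q)$ as necessary. This creates no missing edge, since $N(S_1)\subseteq W\setminus S_1$. At least $|Q|-|Z|-|S_1|\ge m/2$ vertices of $\varphi(Q)$ are still unused, and $|W|\le(m/2)e^{-w^{1.01}}$. Each role in $W\setminus S_1$ has at most $4d+(d+1)\le6w$ neighbours outside $W\setminus S_1$. So by Lemma~\ref{lem:extend}, \Builder can w.h.p.\ embed $W\setminus S_1$ into $\varphi(Q)$ in time $1$.

\medskip
\Builder now has an embedding of $H-R$ which agrees with $\varphi$ on $V(H_1)\setminus Z$ and uses every $y_b$. The $3m$ unused vertices therefore form the set $\varphi(P\cup P'')$ for some $P''\subseteq(Z\setminus W)\cup Q$ of size $m$. Take a perfect matching between $R$ and $P\cup P''$ in the template. If $r$ is matched to $x$, map $r$ to $\varphi(x)$. By the definition of $H^*$, this vertex is adjacent to all of $\varphi(N_H(r))$. As $R$ is independent, we have a copy of $H$. Phases 2 and 3 take time $16d+8k^3+1$, so the total time is as required.
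\end{proof}

\subsection{A Lower Bound: Proof of Proposition \ref{prop:dom}}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Let $T=L-2\log L$. Since $T\le\log n$, w.h.p.\ at least $(T-1)n\ge(L-3\log L)n$ rounds are played by time $T$. The number of vertices which have not rung by then is binomial with mean $\gamma L^2\ge\max\{L^2,ne^{-L}\}\to\infty$. So w.h.p.\ it is at least $\gamma L^2/2\ge15\gamma L$.

If \Builder's graph contains $H$, then it has a dominating set $A$ of size $\gamma$. A vertex which has not rung either lies in $A$ or has received an edge claimed by a vertex of $A$. By Lemma~\ref{lem:sets} with $s=L$, w.h.p.\ this allows at most $11\gamma L$ such vertices, a contradiction.
\end{proof}

\section{Online Versus Offline Strategies}\label{sec:gap}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $q$ be a prime between $\sqrt n$ and $2\sqrt n$, and let $A=[d]\times\mathbb F_q$. The $q^2\ge n$ lines $\{(i,\alpha i+\beta):i\in[d]\}$ pairwise share at most one point. Let $H$ consist of $A$, of $\lceil0.9n\rceil$ \emph{line roles} whose neighbourhoods are distinct lines, and of enough isolated vertices to make $n$ in total. Then $H$ is $d$-orientable and has at least $n/11$ isolated vertices. For large $d$, w.h.p.\ at least $0.95n$ vertices ring $d$ times by time $1.005d$. Offline, \Builder gives the line roles to such vertices, and so he w.h.p.\ wins within $1.01dn$ rounds.

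Now fix an online strategy. Split the time into a first part of length $0.99d$ and a second part of length $x=0.15d$. W.h.p.\ these contain more than $1.1dn$ rounds in total. Let $r_y$ be the number of rings of $y$ in the first part, and call $y$ \emph{typical} if $r_y\le0.995d$. For large $d$, the law of large numbers shows that w.h.p.\ the sum of $r_y^2$ over all atypical $y$ is at most $n/10$. Condition on a first part with this property.

Fix an injection $\psi:A\to[n]$. Call $y$ a \emph{contender} for a line role $v$ if, in the first part, $y$ claimed edges to at least $d/2$ vertices of $\psi(N(v))$. As two lines share at most one point, a vertex $y$ contends for at most $r_y^2$ roles, and a typical vertex contends for at most one. So at most $n/10$ line roles have an atypical contender, and at most $n/2$ have two typical ones. At least $0.3n$ line roles remain. Call such a role \emph{lost} if it has no contender, or if its only contender does not ring in the second part. These events are independent, and each has probability at least $e^{-x}$. By Chernoff's bound, at least $e^{-x}n/4$ roles are lost with probability $1-e^{-\Omega(n)}$. There are only $n^{O(\sqrt n)}$ injections $\psi$, so w.h.p.\ this holds for all of them.

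Suppose that \Builder has an embedding of $H$ at the end, and let $\psi$ be its restriction to $A$. W.h.p.\ no vertex rings more than $\log n$ times, so the vertices of $\psi(A)$ claim only $o(n)$ edges. Hence all but $o(n)$ lost roles are played by a vertex which claimed all $d$ edges of the role itself. Such a vertex is not the contender of its role, since that contender rings fewer than $d$ times in total. It must therefore ring more than $d/2$ times in the second part. So at least $e^{-x}n/4-o(n)$ vertices do this. However, for large $d$,
\[
\mathbb P[\Po(x)\ge d/2]\le e^{-x}(2ex/d)^{d/2}=e^{-x}(0.3e)^{d/2}\le e^{-x}/10 .
\]
Thus w.h.p.\ fewer than $e^{-x}n/5$ vertices do this, a contradiction.
\end{proof}

\end{document}
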